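\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\title{Characterization of flat dynamical quadratic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We find necessary and sufficient conditions for a dynamical quadratic exchange algebra with a classical limit to have a basis of ordered monomials. They are the Yang--Baxter type equations of Nagy, Avan and Rollet, enlarged by one constant and imposed in a suitable gauge. The result holds for the semi-dynamical algebra of $n\times n$ matrices for all $n\ge2$, and for the Freidel--Maillet and Avan--Ragoucy algebras for $n\ge3$. The Sklyanin algebra shows that it fails for general $2\times2$ exchange relations.
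\end{abstract}

\section{Introduction}

Quadratic exchange algebras with four structure matrices go back to Freidel and Maillet \cite{FM}. Nagy, Avan and Rollet \cite{NAR} constructed their semi-dynamical version
\begin{equation}\label{semi}
A_{12}(\lambda)T_1(\lambda)B_{12}(\lambda)T_2(\lambda+\gamma h_1)
=T_2(\lambda)C_{12}(\lambda)T_1(\lambda+\gamma h_2)D_{12}(\lambda),
\end{equation}
which contains the Lax algebra of the Ruijsenaars--Schneider model \cite{ACF}. Their main theorem says that, for matrices of zero weight, unitarity and four equations of Yang--Baxter (YB) type make the exchange of three $T$'s consistent.

Two extensions followed. Avan and Rollet \cite{ARo} obtained further sufficient conditions by rewriting (\ref{semi}) with a $\lambda$-independent automorphism of the auxiliary space. Avan and Ragoucy \cite{ARa} gave sufficient conditions for a two-parameter family of shifts, which includes (\ref{semi}) and the boundary and twisted dynamical reflection algebras.

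Any set of relations defines an associative algebra. What consistency conditions must exclude is a hidden linear relation between ordered monomials. An algebra with no such relation is called \emph{flat}. Flatness is known to follow from the YB and Hecke equations for $RTT$ algebras \cite{DS,Hai}, for reflection algebras (see \cite[\S3]{GS}) and for dynamical quantum groups \cite[Theorem 6.2]{EV}. The converse statements closest to ours concern one $R$-matrix, with $B=C=1$. Etingof and Kazhdan \cite[\S3.4]{EK} deduce the YB equation from flatness for $RTT$ algebras of Yangian type. Etingof and Varchenko \cite{EV} remark that flatness requires the Hecke condition at first order. We know of no converse for four independent matrices, even without dynamical parameters.

We will determine exactly when these algebras are flat, for finite-dimensional auxiliary spaces and structure matrices of the form $1+O(\gamma)$. Theorem \ref{main} states that flatness in degree three is equivalent to flatness in all degrees, and to the existence of a unitary presentation obeying four explicit equations with one free constant $\kappa$. Unitarity and $C_{12}=B_{21}$ are thus conclusions of the theorem. The conditions of \cite{FM,NAR,ARa} are the case $\kappa=0$.

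As in \cite{EK}, we argue order by order in $\gamma$. The additional difficulty is that the algebra does not determine its structure matrices, and the equations are not invariant under this ambiguity. We will remove it by means of a quantum Levi-Civita tensor, an object borrowed from \cite{Gu,HIOPT}. We will then show that the restriction on the size of the matrices cannot be dropped. Finally we will bring every flat algebra (\ref{semi}) to a normal form and treat the classical limit.

\section{Flat dynamical quadratic algebras}

We first fix the notation. Let $\fh$ be a finite-dimensional abelian Lie algebra. It acts diagonally on $V=\C^n$ with weights $\nu_i$ and on $W=\C^m$ with weights $\mu_j$, where $n,m\ge2$. We assume that these weights together span $\fh^*$ and that $\sum_i\nu_i=0$. Let $K$ be a unital $\C$-algebra of meromorphic functions on a connected open subset of $\fh^*$, stable under derivatives, and put $\cO=K[[\gamma]]$. Shifts are defined by Taylor expansion, and $X(h)$ abbreviates $X(\lambda+\gamma h)$. ``Constant'' means independent of $\lambda$, and $P$ denotes the flip.

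The rows of $T$ are labelled by $V$ and its columns by $W$. We consider
\begin{equation}\label{alg}
A_{12}\,T_1(-h_2)\,B_{12}\,T_2(h_1)=T_2(-h_1)\,C_{12}\,T_1(h_2)\,D_{12}.
\end{equation}
Negative shifts refer to a copy of $V$ and positive ones to a copy of $W$. The matrices $A,B,C,D$ act on $V\otimes V$, $W\otimes V$, $V\otimes W$, $W\otimes W$ respectively. Throughout, they have entries in $\cO$, equal $1$ modulo $\gamma$, and satisfy
\begin{equation}\label{weight}
[h_1+h_2,A]=0,\quad [h_1-h_2,B]=0,\quad [h_1-h_2,C]=0,\quad [h_1+h_2,D]=0 .
\end{equation}
The \emph{semi-dynamical case} (\ref{semi}) is the one where $n=m$, all $\nu_i=0$, and the $\mu_j$ are a basis of $\fh^*$. The case $\fh=0$ is that of \cite{FM}. The family of \cite{ARa} has $\nu_i=\epsilon_Re_i$ and $\mu_i=\epsilon_Le_i$, with $e_i$ the weights of the vector representation of $\mathfrak{sl}_n$.

The shifts can be absorbed in the tensor product, as in \cite{EV}. For $\fh$-equivariant maps $f,g$ with entries in $\cO$, let $f\otimes g$ act as $f(\lambda)$ on the first factor and as $g(\lambda+\gamma h_1)$ on the second. This product is associative and compatible with composition. For a lower-case letter we write $f_i=1^{\otimes(i-1)}\otimes f\otimes1\otimes\cdots$. Maps acting on disjoint factors commute.

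Next we pass to the bivector form used in \cite{FM,NAR}. The monomials exchanged there are products of the elements
\[
t_{ij}=T_{ij}(\lambda+\gamma\nu_i)\,e^{\gamma\partial_{\nu_i+\mu_j}},\qquad
t_{ij}f(\lambda)=f(\lambda+\gamma\nu_i+\gamma\mu_j)\,t_{ij}.
\]
We arrange them in a column $t$ indexed by a basis of $U=V\otimes W$. Put $a=PA(h_1+h_2)$ and $d=(PD)^{\rm t}$, and define $b,c:W\otimes V\to V\otimes W$ by
\[
b_{ij,j'i'}=B_{j'i,ji'}(\lambda+\gamma\nu_i),\qquad c_{ij,j'i'}=C_{ij',i'j}(\lambda+\gamma\nu_i).
\]
These four maps are equivariant by (\ref{weight}), and they reduce to flips modulo $\gamma$. Up to a shift operator on the right, the component $(i,i',j,j')$ of $b_2(t\otimes t)$ is the entry $(ii',jj')$ of $T_1(-h_2)B_{12}T_2(h_1)$ at the point $\lambda+\gamma\nu_i+\gamma\nu_{i'}$. Hence (\ref{alg}), multiplied on the left by $P$, reads
\begin{equation}\label{rel}
(a_1b_2-d_3c_2)\,(t\otimes t)=0 .
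\end{equation}

Let $\cA=\bigoplus_p\cA_p$ be the ring generated by $\cO$ and the $t_{ij}$, subject to the above rule for $t_{ij}f$ and to (\ref{rel}). A \emph{presentation} of $\cA$ is any quadruple $A,B,C,D$ as above whose relations span the same left $\cO$-module. Since $\cA/\gamma\cA$ is the polynomial ring $K[t_{ij}]$, Nakayama's lemma shows that the ordered monomials, for any fixed order of the generators, span $\cA_p$. We call $\cA_p$ \emph{flat} if they are a basis, and $\cA$ flat if all $\cA_p$ are.

A linear form $\cA_p\to\cO$ is a vector $v\in\cO\otimes U^{\otimes p}$ annihilated by $a_1b_2-d_3c_2$, placed on any two adjacent copies of $U$. We call such a vector a \emph{solution}. Modulo $\gamma$ it is a symmetric tensor.

\begin{lemma}\label{lift}
The following are equivalent: $\cA_p$ is flat; $\cA_p$ has no $\gamma$-torsion; every symmetric tensor in $U^{\otimes p}$ lifts to a solution. Moreover, if $\cA_3$ is flat then so is $\cA_2$.
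\end{lemma}

\begin{proof}
If $\cA_p$ is flat, it has no torsion and a linear form may take arbitrary values on the ordered monomials. This gives the lifts. If it is not flat, then $\gamma^ky=0$ for some $y\in\cA_p$ whose reduction is a nonzero polynomial. Every linear form kills $y$, so a symmetric tensor pairing nontrivially with that polynomial has no lift. Also $yt_{11}$ is a nonzero torsion element of $\cA_{p+1}$.
\end{proof}

A presentation is \emph{unitary} if $A_{21}=A_{12}^{-1}$, $D_{21}=D_{12}^{-1}$ and $C_{12}=B_{21}$. Equivalently, $a^2=1$, $d^2=1$ and $b=c$. Let $g,g'$ be equivariant endomorphisms of $V,W$ with entries in $\cO$, equal to $1$ modulo $\gamma$. The \emph{gauge transformation}
\begin{equation}\label{gauge}
a\mapsto g_2\,a\,g_2^{-1},\qquad b\mapsto(g\otimes g')\,b,\qquad d\mapsto g'_1\,d\,{g'_1}^{-1}
\end{equation}
multiplies (\ref{rel}) on the left by $g_2g'_3$. It therefore takes a unitary presentation to another one. The transformation of \cite{ARo} is the case of constant $g$ and $g'=1$.

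For a unitary presentation and a constant $\kappa\in\gamma\C[[\gamma]]$, consider the system
\begin{align}
A_{12}A_{13}(-h_2)A_{23}&-A_{23}(-h_1)A_{13}A_{12}(-h_3)\nonumber\\
&=\kappa P_{13}\bigl(P_{12}A_{12}(-h_3)-P_{23}A_{23}\bigr),\label{YA}\\
D_{12}(h_3)D_{13}D_{23}(h_1)&-D_{23}D_{13}(h_2)D_{12}\nonumber\\
&=\kappa P_{13}\bigl(P_{12}D_{12}-P_{23}D_{23}(h_1)\bigr),\label{YD}\\
D_{12}(-h_3)B_{13}B_{23}(h_1)&=B_{23}B_{13}(h_2)D_{12},\label{YDB}\\
A_{12}C_{13}(-h_2)C_{23}&=C_{23}(-h_1)C_{13}A_{12}(h_3).\label{YAC}
\end{align}
In the semi-dynamical case the negative shifts disappear, and $\kappa=0$ gives the system of \cite{NAR}. Without shifts, (\ref{YA}) is the modified YB equation of Gerstenhaber, Giaquinto and Schack, whose link with Hecke symmetries is recalled in \cite{GG}.

Up to an overall shift and a rearrangement of indices, the entries of $b_1b_2$ and $b_2b_1$ are those of $B_{13}B_{23}(h_1)$ and $C_{13}(-h_2)C_{23}$. Moving the flips to the left, one sees that the system expresses the vanishing of the four \emph{defects}
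\begin{equation}\label{defects}
\begin{aligned}
\Phi^{VVV}&=a_1a_2a_1-a_2a_1a_2+\kappa(a_1-a_2),&\ \ \Phi^{WVV}&=a_1b_2b_1-b_2b_1a_2,\\
\Phi^{WWW}&=d_1d_2d_1-d_2d_1d_2+\kappa(d_1-d_2),&\ \ \Phi^{WWV}&=b_1b_2d_1-d_2b_1b_2.
\end{aligned}
\end{equation}
Choose $\tau\in\gamma^{1/2}\C[[\gamma^{1/2}]]$ with $\tau^2=\kappa$. Then $\hat a=a+\tau$ and $\hat d=d+\tau$ both obey the Hecke relation $x^2=2\tau x+1-\kappa$. Let $r$ stand for $\hat a$, $b$ or $\hat d$, according to the spaces on which it acts. Every defect then has the form
\[
\Phi^{XYZ}=r_1r_2r_1-r_2r_1r_2:\ X\otimes Y\otimes Z\to Z\otimes Y\otimes X .
\]
When the braid relations hold, $\hat a_\pi$ and $\hat d_\pi$ denote the products along a reduced word of a permutation $\pi$, whose length is $\ell(\pi)$. Sufficiency now follows from the usual Hecke algebra argument (compare \cite{Hai,GS}).

\begin{proposition}\label{suff}
If a unitary presentation satisfies (\ref{YA})--(\ref{YAC}), then $\cA$ is flat.
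\end{proposition}

\begin{proof}
Let $\Theta:U^{\otimes p}\to V^{\otimes p}\otimes W^{\otimes p}$ be the product of $b$'s which moves every $W$ to the right. Two exchanges available at the same moment act on disjoint factors, so $\Theta$ does not depend on their order. We may start with $b_{2i}$ and then move the resulting pairs $VV$ and $WW$ as blocks. Since the mixed defects vanish,
\begin{equation}\label{sort}
\Theta\,b_{2i}^{-1}a_{2i-1}b_{2i}=a_i\Theta,\qquad \Theta\,b_{2i}^{-1}d_{2i+1}b_{2i}=d_{p+i}\Theta .
\end{equation}
Thus $v$ is a solution if and only if all $\hat a_i-\hat d_{p+i}$ kill $\Theta v$. Put
\[
S=\frac1{p!}\sum_{\pi\in S_p}(1-\kappa)^{-\ell(\pi)}\,\hat a_\pi\otimes\hat d_\pi .
\]
For each $i$, this has the left factor $1-\kappa+\hat a_i\hat d_{p+i}$, which $\hat a_i-\hat d_{p+i}$ annihilates by the Hecke relation. Modulo $\gamma^{1/2}$, the operator $\Theta^{-1}S\Theta$ is the symmetrizer. Apply it to a symmetric tensor and keep the integer powers of $\gamma$. The result is a lift, and Lemma \ref{lift} applies.
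\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Assume either that the algebra is semi-dynamical with $n\ge2$, or that $n,m\ge3$. The following are equivalent:
\begin{enumerate}
\item[(i)] the ordered monomials of degree three are linearly independent over $\cO$;
\item[(ii)] the ordered monomials of all degrees form a basis of $\cA$ over $\cO$;
\item[(iii)] $\cA$ has a unitary presentation which satisfies (\ref{YA})--(\ref{YAC}) for some constant $\kappa\in\gamma\C[[\gamma]]$.
\end{enumerate}
If the given presentation is unitary, the one in (iii) is obtained from it by a gauge transformation (\ref{gauge}).
\end{theorem}

By Proposition \ref{suff}, only (i)$\Rightarrow$(iii) and the last sentence remain to be proved. The proof specifies the gauge in advance, so the theorem can be used to test a given quadruple.

\section{Necessity of the consistency conditions}

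The Lie algebra $\fg=\End V\oplus\End W$ acts on $U$ by $\rho(x,y)=x\otimes1+1\otimes y$. The kernel is spanned by $z=(1,-1)$. We call $\psi\in\fg^{\otimes p}$ \emph{null} if $\rho^{\otimes p}(\psi)$ kills every symmetric tensor.

Label the copies of $V$ in $U^{\otimes p}$ by $1,2,\dots$ and those of $W$ by $1',2',\dots$. On a symmetric tensor, a permutation of the primed spaces acts as the inverse permutation of the unprimed ones. Hence the difference of flips $P_V-P_W\in\fg^{\otimes2}$ is null. So is $\Omega=\Omega_V+\Omega_W\in\Lambda^3\fg$, where $\Omega_X=P_{13}(P_{12}-P_{23})$ on $X^{\otimes3}$. The following lemma is proved in Appendix A.

\begin{lemma}\label{null}
(a) The null tensors in $\fg^{\otimes2}$ form the space $z\otimes\fg+\fg\otimes z+\C(P_V-P_W)$.

(b) If $n,m\ge3$, every null tensor in $\Lambda^3\fg$ lies in $z\wedge\Lambda^2\fg+\C\Omega$.

(c) For $n=m=2$, the conclusion of (b) holds for null tensors which are invariant under the diagonal torus of $GL(W)$ and whose component in $\End W\otimes\End W\otimes\End V$ is diagonal in both $W$ factors.
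\end{lemma}

By linearity the lemma also holds with coefficients in $K$.

\subsection{Two-space exchange}

\begin{lemma}\label{unitary}
If $\cA_2$ is flat, then $\cA$ has a unitary presentation. Any two unitary presentations are related by a gauge transformation.
\end{lemma}

\begin{proof}
For $u\in\gamma\cO$, write $\bar u=u(h_1+h_2)$ on $V\otimes V$. Suppose that
\[
cb^{-1}=1+\gamma^k\beta,\qquad a^2-\bar ua-1=\gamma^k\alpha,\qquad d^2-ud-1=\gamma^k\delta .
\]
This holds for $k=1$ with $u=0$. Since $\alpha$ commutes with $a$ and $\delta$ with $d$, both commute with $P$ modulo $\gamma$.

Let $v$ be a solution and $w=b_2v$. Then $(a_1-d_3)w=\gamma^kd_3\beta_2w$. Apply $a_1+d_3-\bar u_1$, divide by $\gamma^k$ and reduce modulo $\gamma$. The result is
\[
(\alpha_{12}-\delta_{1'2'}-\beta_{12'}-\beta_{21'})\,w=0 .
\]
By Lemma \ref{lift} this holds for every symmetric $w$. The bracket is thus given by a symmetric null tensor, of the form $z\otimes\xi+\xi\otimes z+f(P_V-P_W)$ with $f\in K$. Projecting on weight zero, we may take $\xi=(x,-y)$ equivariant. So, modulo $\gamma$,
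\[
\beta=x\otimes1+1\otimes y,\qquad\alpha=x_1+x_2+fP,\qquad\delta=-y_1-y_2+fP .
\]
Put $g=1-\gamma^kx$ and $g'=1-\gamma^ky$. Keep $b$ and replace $a,c,d,u$ by
\[
g_2a,\qquad(g\otimes g')c,\qquad d\,{g'_1}^{-1},\qquad u+\gamma^kf .
\]
This multiplies (\ref{rel}) by $g_2$ and raises $k$ by one. The process converges $\gamma$-adically to a presentation with $b=c$, $a^2=\bar ua+1$ and $d^2=ud+1$. The involutions $(a-\bar u/2)(1+\bar u^2/4)^{-1/2}$ and $(d-u/2)(1+u^2/4)^{-1/2}$ then give the same relations.

Now let two unitary presentations be related by $\tilde a=a+\gamma^kP\alpha$, $\tilde d=d+\gamma^kP\delta$ and $\tilde b=(1+\gamma^k\beta)b$. Modulo $\gamma$, unitarity makes $\alpha$ and $\delta$ antisymmetric. Every symmetric tensor lifts, by applying $(1+a_1d_3)/2$, to a vector $w$ with $(a_1-d_3)w=0$. The two presentations have the same solutions, so $(\tilde a_1-\tilde d_3)(1+\gamma^k\beta_2)w=0$. The leading term of this equation, multiplied by $P_{12}$, is
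\[
(\alpha_{12}+\delta_{1'2'}+\beta_{21'}-\beta_{12'})\,w=0 .
\]
This antisymmetric null tensor equals $\xi\otimes z-z\otimes\xi$ for an equivariant $\xi=(x,y)$. Hence $\alpha=x_1-x_2$, $\delta=y_2-y_1$ and $\beta=x\otimes1+1\otimes y$ modulo $\gamma$. This is the effect of (\ref{gauge}) with $g=1+\gamma^kx$ and $g'=1+\gamma^ky$. Induction on $k$ completes the proof.
\end{proof}

\subsection{Fixing the gauge}

Take any unitary presentation; no YB equation is assumed. Modulo $\gamma$, the operator $H=a_1+\dots+a_{n-1}$ on $V^{\otimes n}$ is a sum of flips. It is Hermitian, and its lowest eigenvalue $1-n$ is simple, with the Levi-Civita tensor $\epsilon_0$ as eigenvector. By Hensel's lemma the corresponding projector lifts to a rank one projector $\Pi$, which is a polynomial in $H$ over $\cO$.

Write $\Pi=\epsilon\epsilon^*$ with $\epsilon=\Pi\epsilon_0$ and $\epsilon^*\epsilon=1$. Both $\epsilon$ and $\epsilon^*$ have weight zero, because $\sum\nu_i=0$. We define equivariant endomorphisms of $V$ and $W$ by
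\[
Z_V=(\epsilon^*\otimes1_V)(1_V\otimes\epsilon),\qquad
Z_W=(\epsilon^*\otimes1_W)\,b_n\cdots b_1\,(1_W\otimes\epsilon).
\]
Modulo $\gamma$ they equal $(-1)^{n-1}/n$ and $1$. For Hecke symmetries, $Z_V$ is the matrix that governs commutation with the quantum determinant \cite{Gu,HIOPT}. We call the presentation \emph{normalized} if $Z_V$ is a scalar $\zeta\in\cO$ and $Z_W=1$.

\begin{lemma}\label{normal}
Every unitary presentation has a normalized gauge transform.
\end{lemma}

\begin{proof}
Apply (\ref{gauge}) with $g=1+\gamma^kx$ and $g'=1+\gamma^ky$, and work modulo $\gamma^{k+1}$. On $V^{\otimes n}$, every $a_i$ is conjugated by $G=1+\gamma^k\sum_jj\,x_j$. So $\epsilon$ and $\epsilon^*$ become $G\epsilon$ and $\epsilon^*G^{-1}$, up to mutually inverse scalars $1+O(\gamma^k)$. At this order the scalars cancel in $Z_V$ and $Z_W$. Now
\[
\sum_{j=1}^nj\,(x_{j+1}-x_j)=nx_{n+1}-(x_1+\dots+x_n),
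\]
and $x_1+\dots+x_n$ acts on the reductions of $\epsilon$ and $\epsilon^*$ by $\tr x$. Therefore
\begin{equation}\label{variation}
Z_V\mapsto Z_V\bigl(1+\gamma^k(nx-\tr x)\bigr),\qquad Z_W\mapsto Z_W\bigl(1+\gamma^k(ny+\tr x)\bigr).
\end{equation}
For $k=1,2,\dots$ in turn, we choose $x$ to remove the traceless part of $Z_V$ at order $k$, and $y$ to remove the term of order $k$ in $Z_W$.
\end{proof}

\subsection{Three-space exchange}

Fix a unitary presentation, a constant $\kappa\in\gamma\C[[\gamma]]$ and an integer $k\ge1$, and suppose that all four defects vanish modulo $\gamma^k$. Write
\[
\Phi^{XYZ}=\gamma^kP_{13}\,\varphi^{XYZ}+O(\gamma^{k+1}),\qquad
\varphi^{XYZ}\in K\otimes\End X\otimes\End Y\otimes\End Z .
\]
Unitarity gives $a_1\Phi^{VVV}a_2=a_2\Phi^{VVV}a_1=-\Phi^{VVV}$, and likewise for $\Phi^{WWW}$. It also gives $a_1\Phi^{WVV}a_2=-\Phi^{WVV}$ and $d_2\Phi^{WWV}d_1=-\Phi^{WWV}$. Each $\varphi^{XYZ}$ is therefore antisymmetric in factors of the same type. The four tensors are thus components of a unique $\varphi\in K\otimes\Lambda^3\fg$. The next three lemmas determine $\varphi$.

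\begin{lemma}\label{jacobi}
If $\cA_3$ is flat, then $\varphi$ is null.
\end{lemma}

\begin{proof}
Let $v$ be a solution and $w=b_3b_2b_4v$. From $a_1b_2v=d_3b_2v$ and $a_3b_4v=d_5b_4v$ we obtain
\[
e_1:=(\hat a_1-\hat d_4)w=\Phi^{WWV}_3b_2v,\qquad e_2:=(\hat a_2-\hat d_5)w=\Phi^{WVV}_2b_4v ,
\]
where the subscript of a defect is the first factor on which it acts. The $\hat a$'s commute with the $\hat d$'s. Trading one for the other, factor by factor, gives
\[
(\Phi_1^{VVV}-\Phi_4^{WWW})w
=(\hat a_1\hat a_2+\hat d_4\hat d_5-\hat a_2\hat d_5)e_1-(\hat a_2\hat a_1+\hat d_5\hat d_4-\hat a_1\hat d_4)e_2 .
\]
Now let $w$ denote its own reduction, which by Lemma \ref{lift} is an arbitrary symmetric tensor. The coefficients of $\gamma^k$ in $e_1$ and $e_2$ are $P_{1'2'}\varphi_{1'2'3}w$ and $P_{23}\varphi_{1'23}w$. Put $\sigma_1=P_{12}P_{1'2'}$ and $\sigma_2=P_{23}P_{2'3'}$. The coefficient of $\gamma^k$ in the last identity, multiplied by $P_{13}$, is
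\begin{align*}
(\varphi_{123}-\sigma_1\sigma_2\sigma_1\varphi_{1'2'3'})w
={}&(\sigma_1+\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1)\varphi_{1'2'3}w\\
&-(1+\sigma_2\sigma_1-\sigma_1)\varphi_{1'23}w .
\end{align*}
The $\sigma_i$ fix $w$ and relabel the indices. By antisymmetry we get
\begin{equation}\label{nullid}
\Bigl(\varphi_{123}+\sum_{\rm cyc}\varphi_{1'23}+\sum_{\rm cyc}\varphi_{1'2'3}+\varphi_{1'2'3'}\Bigr)w=0 ,
\end{equation}
which is $\rho^{\otimes3}(\varphi)w=0$.
\end{proof}

Let $\iota$ denote contraction with the linear form $(x,y)\mapsto\tr x$ on $\fg$.

\begin{lemma}\label{trace}
If the presentation is normalized, then $\iota\varphi=0$.
\end{lemma}

\begin{proof}
For $X=V$ or $W$, let $\Theta_X=r_n\cdots r_1:X\otimes V^{\otimes n}\to V^{\otimes n}\otimes X$. We first show that
\begin{equation}\label{pass}
\Theta_X(1\otimes\epsilon)=\theta_X\,\epsilon\otimes1+\gamma^k\eta_X ,
\end{equation}
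where $\eta_X$ has entries in $K[[\gamma^{1/2}]]$ and $\theta_X$ is a constant. Necessarily $\theta_X=1$ modulo $\gamma^{1/2}$.

For this we work modulo $\gamma^k$, where the braid relations hold. Divide $\sum_{\pi\in S_l}(-1-\tau)^{-\ell(\pi)}\hat a_\pi$ by the constant $\sum_{\pi\in S_l}\bigl(\frac{1-\tau}{1+\tau}\bigr)^{\ell(\pi)}$ to obtain the Hecke antisymmetrizer $\Pi_l$. It is an idempotent with $a_i\Pi_l=\Pi_la_i=-\Pi_l$, and it fixes every vector on which all $a_i$ act by $-1$. The idempotent $\Pi_{n+1}$ vanishes modulo $\gamma^{1/2}$, so it is zero. The idempotent $\Pi_n$ commutes with $H$, hence with $\Pi$, and agrees with $\Pi$ modulo $\gamma^{1/2}$. So $\Pi_n=\Pi$.

Since $a_i\Theta_X=\Theta_Xa_{i+1}$ for $i<n$, the map $\Theta_X(1\otimes\epsilon)$ is fixed by $\Pi\otimes1$. For $X=W$ it therefore equals $\epsilon\otimes Z_W=\epsilon\otimes1$. For $X=V$, decomposing $\Pi_{n+1}=0$ into cosets of $S_n$ gives
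\[
\sum_{j=0}^n(-1-\tau)^{-j}\,\hat a_j\cdots\hat a_1(1\otimes\epsilon)=0 .
\]
Apply $\Pi\otimes1$. For $j<n$ it sends $\hat a_j\cdots\hat a_1(1\otimes\epsilon)$ to $(\tau-1)^j\zeta\,\epsilon\otimes1$, and it fixes the last term. Thus $\Theta_V(1\otimes\epsilon)=\theta(\tau)\zeta\,\epsilon\otimes1$ with $\theta(\tau)$ an invertible constant. The same holds with $-\tau$ in place of $\tau$.

It remains to see that $\zeta$ is constant modulo $\gamma^k$. Suppose it is constant modulo $\gamma^{j-1}$, where $1\le j\le k$. Then shifts do not change it modulo $\gamma^j$. Let $\pi\in S_{2n}$ exchange the two blocks of $n$ letters. Modulo $\gamma^j$, the operator $(a\pm\tau)_\pi$ multiplies $\epsilon\otimes\epsilon$ by $(\theta(\pm\tau)\zeta)^n$. The product of these two operators is $(1-\kappa)^{n^2}$, because $\pi=\pi^{-1}$ and $(a+\tau)(a-\tau)=1-\kappa$. So $\zeta^{2n}$ is constant modulo $\gamma^j$. Differentiating, and using that $\zeta$ is invertible, we find the same for $\zeta$. This proves (\ref{pass}).

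We now stop reducing modulo $\gamma^k$. Put
\[
\Theta_{XY}=(\Theta_X\otimes1_Y)(1_X\otimes\Theta_Y)=(r_nr_{n+1})\cdots(r_2r_3)(r_1r_2).
\]
For $XY=VV$, $WV$ and $WW$ we evaluate in two ways the map
\[
N=(\Theta_{YX}\,r_1-r_{n+1}\Theta_{XY})(1_X\otimes1_Y\otimes\epsilon).
\]
First, commute $r_1$ past $\epsilon$ and use (\ref{pass}) twice in each term. Both terms equal $\theta_X\theta_Y\,\epsilon\otimes r$ plus $\gamma^k$ times a remainder. Modulo $\gamma^{1/2}$ the two remainders are the same: $\eta_X+\eta_Y$, each acting on its own factor, followed by the flip of $X$ and $Y$. Hence $N=O(\gamma^{k+1/2})$.

Second, push $r_1$ to the left through $\Theta_{YX}$, using $r_jr_{j+1}r_j=r_{j+1}r_jr_{j+1}+\Phi_j^{XYV}$ for $j=1,\dots,n$. Up to an overall permutation of factors, the coefficient of $\gamma^k$ in $N$ is
\[
\sum_{j=1}^n\varphi^{XYV}_{1,2,j+2}\,(1\otimes1\otimes\epsilon_0)=(\tr_3\varphi^{XYV})\otimes\epsilon_0 .
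\]
So $\tr_3\varphi^{XYV}=0$ in all three cases, which is the claim.
\end{proof}

\begin{lemma}\label{const}
If $\varphi=f\Omega$ with $f\in K$, then $f$ is constant.
\end{lemma}

\begin{proof}
By assumption $\Phi^{WVV}=\gamma^{k+1}P_{13}\psi$ and $\Phi^{VVV}=\gamma^kf\,(a_1-a_2)+\gamma^{k+1}\Psi$ for some $\psi$ and $\Psi$. Work on $W\otimes V^{\otimes3}$ modulo $\gamma^{k+2}$, and put $\Theta=b_3b_2b_1$. Then
\[
\Theta^{-1}a_1\Theta=a_2+\gamma^{k+1}P_{23}\psi_{123},\qquad
\Theta^{-1}a_2\Theta=a_3+\gamma^{k+1}P_{34}\psi_{134}.
\]
Both cubic terms of $\Phi^{VVV}$ receive the same correction $\gamma^{k+1}P_{24}(\psi_{123}+\psi_{124}+\psi_{134})$. The correction to the linear term is negligible, since $\kappa=O(\gamma)$. Hence $\Theta^{-1}(\Phi^{VVV}\otimes1)\Theta=1\otimes\Phi^{VVV}$. In this equality $\Psi$ cancels, and we are left with
\[
\gamma^k\bigl(f(\lambda+\gamma h_1)-f(\lambda)\bigr)(a_2-a_3)=0 .
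\]
As $P_{23}\ne P_{34}$, all $\partial_{\mu_j}f$ vanish. The same computation on $W^{\otimes3}\otimes V$, with $\Phi^{WWV}$ and $\Theta=b_1b_2b_3$, gives $\Theta(\Phi^{WWW}\otimes1)\Theta^{-1}=1\otimes\Phi^{WWW}$. So all $\partial_{\nu_i}f$ vanish as well. The weights span $\fh^*$, hence $f$ is constant.
\end{proof}

Together with Lemmas \ref{lift}, \ref{unitary} and \ref{normal}, the next statement completes the proof of Theorem \ref{main}.

\begin{proposition}\label{nec}
Under the assumptions of Theorem \ref{main}, if $\cA_3$ is flat then every normalized unitary presentation satisfies (\ref{YA})--(\ref{YAC}) for some constant $\kappa$.
\end{proposition}

\begin{proof}
With $\kappa=0$ the defects vanish modulo $\gamma$. Suppose that they vanish modulo $\gamma^k$ for some constant $\kappa$. Then $\varphi$ is null by Lemma \ref{jacobi}, and Lemma \ref{null}(b) applies if $n,m\ge3$.

In the semi-dynamical case with $n=2$ we check the hypotheses of Lemma \ref{null}(c). Torus invariance is the zero-weight condition. Moreover $b_1b_2$ is diagonal in the two $W$ indices, and $d_2$ is unshifted because $V$ has weight zero. So the blocks $(j,j')\to(j,j')$ of $\Phi^{WWV}$ vanish. By weight, only the blocks $(j,j')\to(j',j)$ remain, and these become diagonal when $P_{13}$ is factored out.

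In all cases, therefore, $\varphi=\chi+f\Omega$ with $z\wedge\chi=0$ and $f\in K$. Both $3$-cycles have partial trace $P$, so $\iota\Omega=0$. Lemma \ref{trace} now gives $\iota\chi=0$, and hence
\[
0=\iota(z\wedge\chi)=n\chi-z\wedge\iota\chi=n\chi .
\]
So $\varphi=f\Omega$, and $f$ is constant by Lemma \ref{const}. After replacing $\kappa$ by $\kappa-\gamma^kf$, all defects vanish modulo $\gamma^{k+1}$. These constants converge to the required $\kappa$.
\end{proof}

The case $\kappa=0$ also has an intrinsic meaning. In \cite{NAR} the four equations are shown to imply a dynamical YB equation for a single matrix $\mathcal R$ on $U\otimes U$. In our notation this is the braid relation for $s=P\mathcal R=b_2^{-1}a_1d_3b_2$. That implication can be reversed.

\begin{proposition}
Under the assumptions of Theorem \ref{main}, the operator $s$ of a unitary presentation obeys the braid relation if and only if some gauge transform satisfies (\ref{YA})--(\ref{YAC}) with $\kappa=0$.
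\end{proposition}

\begin{proof}
The involution $s$ is gauge invariant. If it obeys the braid relation, averaging over $S_3$ lifts every symmetric tensor, so the system holds in some gauge for some $\kappa$. Whenever the system holds, (\ref{sort}) turns the braid relation for $s$ into $(a_1a_2)^3\otimes(d_1d_2)^3=1$. By (\ref{defects}) the left side is $1+\kappa\bigl(\Omega_V\otimes1+1\otimes\Omega_W+O(\gamma)\bigr)$. This equals $1$ exactly when $\kappa=0$.
\end{proof}

\subsection{An example: the Sklyanin algebra}

Theorem \ref{main} is false for $n=m=2$ and $\fh=0$. In this subsection $\sigma_i$ are the Pauli matrices. Take
\[
A=D=1,\qquad B=C=1+\sum_{i=1}^3J_i\,\sigma_i\otimes\sigma_i,\qquad (J_1,J_2,J_3)=(\gamma,2\gamma,3\gamma),
\]
and write $T=S_0+\sum_iS_i\sigma_i$. Relation (\ref{alg}) says that $T_1B_{12}T_2$ commutes with $P$. Explicitly,
\begin{align*}
(1-J_1)[S_0,S_1]&=\sqrt{-1}\,(J_3-J_2)(S_2S_3+S_3S_2),\\
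(1+J_1)[S_2,S_3]&=\sqrt{-1}\,(J_2+J_3)(S_0S_1+S_1S_0),
\end{align*}
together with the cyclic permutations of $1,2,3$. Over the algebraic closure of $\C((\gamma))$, a rescaling of the generators turns these into
\[
[x_0,x_1]=\alpha_1(x_2x_3+x_3x_2),\quad[x_2,x_3]=x_0x_1+x_1x_0,\quad\alpha_1=\frac{J_2^2-J_3^2}{1-J_1^2},
\]
and cyclically. One has $\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$ and $\alpha_i\ne0,\pm1$. This is the Sklyanin algebra, for which a reflection equation with spectral parameter appears in \cite{LOZ}. Smith and Stafford \cite{SS} proved that under these conditions on the $\alpha_i$ it has the Hilbert series of a polynomial ring in four variables. Hence $\cA$ is flat.

By Lemma \ref{unitary}, passing to another unitary presentation changes the first-order terms of $B$ and $D$ only by operators acting on a single factor. So in every unitary presentation, the difference of the two sides of (\ref{YDB}) has the following component in $\mathfrak{sl}_2^{\otimes3}$, modulo $\gamma^3$:
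\[
\sum_{i,j}J_iJ_j\,\sigma_i\otimes\sigma_j\otimes[\sigma_i,\sigma_j]\ne0 .
\]
Thus (ii) holds and (iii) fails.

\section{The semi-dynamical algebra}

We return to (\ref{semi}) and write $\partial_j=\partial_{\mu_j}$. Avan and Rollet \cite{ARo} parametrized solutions of the sufficient conditions by a non-dynamical $R$-matrix and a dynamical conjugation. Combined with Theorem \ref{main}, their computation describes all flat algebras.

\begin{theorem}\label{form}
Let $K$ be the ring of holomorphic functions on a polydisc. The algebra (\ref{semi}) is flat if and only if some change of generators $T\mapsto G(\lambda)T$, with $G\in GL_n(\cO)$, brings its relations to the form
\[
R_{12}\,T_1(\lambda)T_2(\lambda+\gamma h_1)=T_2(\lambda)T_1(\lambda+\gamma h_2)\,D_{12}(\lambda).
\]
Here $R$ is constant, and $R$ and $D$ are unitary solutions of (\ref{YA}) and (\ref{YD}) of the form $1+O(\gamma)$, with the same $\kappa$ and with $D$ of zero weight.
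\end{theorem}

\begin{proof}
Relations of this form are flat by Proposition \ref{suff}, and the absence of torsion does not depend on the choice of generators.

Conversely, take a presentation as in Theorem \ref{main}(iii) and write $B=\sum_jE_{jj}\otimes B^{(j)}$. The diagonal entries of $D$ are invertible, so (\ref{YDB}) gives
\begin{equation}\label{cocycle}
B^{(i)}(\lambda)B^{(j)}(\lambda+\gamma\mu_i)=B^{(j)}(\lambda)B^{(i)}(\lambda+\gamma\mu_j).
\end{equation}
The substitution $B^{(j)}\mapsto G(\lambda)B^{(j)}G(\lambda+\gamma\mu_j)^{-1}$ preserves this relation. Suppose that $B^{(j)}=1+\gamma^k\beta_j+O(\gamma^{k+1})$. For $k=1$, the order $\gamma^2$ of (\ref{cocycle}) is the integrability condition of $\partial_jG=G\beta_j$, and we take an invertible holomorphic solution $G$. For $k\ge2$, the order $\gamma^{k+1}$ gives $\partial_i\beta_j=\partial_j\beta_i$, and we take $G=1+\gamma^{k-1}u$ with $\partial_ju=\beta_j$. In both cases the substitution raises $k$ by one. In the limit we find $G$ such that the original matrix is $B_{12}=G_2^{-1}G_2(h_1)$.

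The matrix $GT$ then obeys the stated relation with $R=G_1G_2A\,G_1^{-1}G_2^{-1}$. This conjugation preserves unitarity and (\ref{YA}). Equation (\ref{YAC}) becomes $R_{12}(h_3)=R_{12}$, so $R$ is constant.
\end{proof}

The gauge in Theorem \ref{main} converges when the data do. Suppose that a unitary presentation of (\ref{semi}) is holomorphic in $(\lambda,\gamma)$ near $(\lambda_0,0)$. Since $V$ has weight zero, $Z_V$ is a holomorphic function of the matrix $a$ at the same point. By the linearization (\ref{variation}) and the implicit function theorem, some holomorphic $g=1+x$ with $\tr x=0$ makes $Z_V$ scalar. A diagonal $g'$ then multiplies $Z_W$ by $(g')^n$, so we may take $g'=Z_W^{-1/n}$. Proposition \ref{nec} applies to this normalized presentation. If $\cA_3$ is flat, the system therefore holds near $\lambda_0$ for all small numerical values of $\gamma$.

\subsection{An example}

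The constant $\kappa$ cannot be removed. Let $\Delta(\lambda)$ be the diagonal entry of $d$ at the basis vector $(1,2)$, and put $\Delta'=\Delta(\lambda+\gamma\mu_1)$. Since $d$ is an involution of weight zero, the diagonal entry of $\Phi^{WWW}=0$ at $(1,1,2)$ reads
\[
\Delta'+\kappa=\Delta'^2+(1-\Delta'^2)\Delta+\kappa\Delta',\qquad\text{that is,}\qquad\kappa=\Delta-\Delta'+\Delta\Delta'.
\]
Gauge transformations conjugate $d$ by diagonal matrices and so preserve $\Delta$. By Lemma \ref{unitary}, $\kappa$ depends only on the relations of the algebra.

The rational Ruijsenaars--Schneider matrices of \cite{ACF,NAR} have $\Delta=-\gamma/(\lambda_1-\lambda_2)$, which gives $\kappa=0$. On the other hand, let $\check R$ be the Drinfeld--Jimbo braid matrix with eigenvalues $q=e^\gamma$ and $-q^{-1}$, and put
\[
PA=PD=\frac{2\check R-q+q^{-1}}{q+q^{-1}},\qquad B=C=1 .
\]
Then $a+\tanh\gamma$ is proportional to $\check R$, so the system holds with $\kappa=\tanh^2\gamma$. This algebra is flat, but none of its presentations satisfies the hypotheses of \cite[Theorem 1]{NAR}.

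\section{The classical limit}

We stay in the semi-dynamical case. Let $\dot A,\dot B,\dot C,\dot D$ have entries in $K$ and satisfy (\ref{weight}), with $\dot A$ and $\dot D$ antisymmetric and $\dot C_{12}=\dot B_{21}$. Consider the bracket
\begin{equation}\label{bracket}
\begin{gathered}
\{l_1,l_2\}=\dot A_{12}l_1l_2+l_1\dot B_{12}l_2-l_2\dot C_{12}l_1-l_1l_2\dot D_{12},\\
\{f(\lambda),l_{ij}\}=l_{ij}\,\partial_jf,\qquad\{\lambda_i,\lambda_j\}=0 .
\end{gathered}
\end{equation}
The quadruple $e^{\gamma\dot A},\dots,e^{\gamma\dot D}$ is unitary, and gauge transformations do not change the bracket defined by its first-order terms. With $\kappa=0$ the defects are $O(\gamma^2)$. Up to signs and transposition in $W$, the components of $\varphi$ at $k=2$ are the four classical YB expressions of \cite[\S3.1]{NAR}. The Jacobi identity, as expanded there, is exactly (\ref{nullid}).

The proof of Proposition \ref{nec} used flatness only through (\ref{nullid}). Its step $k=2$, and the fact that $\Omega$ is null, therefore give a converse to \cite[Theorem 3]{NAR}:

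\begin{proposition}
The bracket (\ref{bracket}) satisfies the Jacobi identity if and only if some gauge transform of $e^{\gamma\dot A},\dots,e^{\gamma\dot D}$ solves (\ref{YA})--(\ref{YAC}) modulo $\gamma^3$, with $\kappa\in\C\gamma^2$.
\end{proposition}

\section{Conclusion}

For structure matrices with a classical limit, the sufficient conditions of \cite{NAR} miss exactly two things: the gauge freedom (\ref{gauge}) and the constant $\kappa$. The same is true of the conditions of \cite{FM,ARa} from size three on.

Some cases lie outside our argument. It does not treat structure matrices without a classical limit. It does not treat spectral parameters either, because Lemmas \ref{null} and \ref{normal} use finite dimension. Finally, the flat $2\times2$ algebras outside the semi-dynamical case, which include the Sklyanin algebra, remain to be described.

\section*{Appendix A}

We prove Lemma \ref{null}. In (a) and (b), the null tensors form a finite-dimensional module over $PGL(V)\times PGL(W)$. In (c), the tensors in question form a module over $PGL(V)$. Every irreducible module over these groups has a nonzero vector of weight zero, and the spaces named in the conclusions are submodules. It is therefore enough to treat null tensors that are invariant under both diagonal tori.

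Here $i,j,k$ label the basis of $V$ and $p,q,r$ that of $W$. The elementary matrices are $E_{ij}$ and $F_{pq}$. Let $\mathfrak t\subset\fg$ be the diagonal subalgebra, and for $u=(x,y)\in\mathfrak t$ put $u(k,r)=x_{kk}+y_{rr}$. These linear forms span the annihilator of $z$. A null tensor in $\mathfrak t^{\otimes2}$ or $\Lambda^3\mathfrak t$ vanishes on all of them, so it is zero modulo $z$. We test nullity on the tensor powers of a generic vector $X=(X_{ip})\in U$.

\medskip\noindent\emph{Proof of (a).} An invariant tensor has the form
\[
\psi_0+\sum_{i\ne j}e_{ij}E_{ij}\otimes E_{ji}+\sum_{p\ne q}e'_{pq}F_{pq}\otimes F_{qp},\qquad\psi_0\in\mathfrak t^{\otimes2}.
\]
For $i\ne j$ and $p\ne q$, the component $(ip,jq)$ of its value on $X^{\otimes2}$ is
\[
\psi_0(ip,jq)X_{ip}X_{jq}+(e_{ij}+e'_{pq})X_{jp}X_{iq}.
\]
So all $e_{ij}$ and all $-e'_{pq}$ are equal. Subtracting a multiple of $P_V-P_W$ leaves a null tensor in $\mathfrak t^{\otimes2}$.

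\medskip\noindent\emph{Proof of (b) and (c).} An invariant element of $\Lambda^3\fg$ has the form
\begin{align*}
\varphi={}&\varphi_0+\sum_{i<j}u_{ij}\wedge E_{ij}\wedge E_{ji}+\sum_{p<q}u'_{pq}\wedge F_{pq}\wedge F_{qp}\\
&+\sum e_{ijk}\,E_{ij}\wedge E_{jk}\wedge E_{ki}+\sum e'_{pqr}\,F_{pq}\wedge F_{qr}\wedge F_{rp}.
\end{align*}
Here $\varphi_0\in\Lambda^3\mathfrak t$ and $u_{ij},u'_{pq}\in\mathfrak t$. The last two sums run over oriented triangles with distinct vertices. We extend $u_{ij}$ and $u'_{pq}$ antisymmetrically to all pairs of indices. Up to a nonzero factor, $\Omega$ is
\[
\sum E_{ij}\wedge E_{jk}\wedge E_{ki}+\sum F_{pq}\wedge F_{qr}\wedge F_{rp},
\]
summed over all indices, distinct or not.

Consider the component $(ip,jq,kr)$ of $\rho^{\otimes3}(\varphi)X^{\otimes3}$. If $i,j,k$ are distinct and $p,q,r$ are distinct, the monomial $X_{jp}X_{kq}X_{ir}$ has coefficient $e_{ijk}-e'_{prq}$. In case (b), all $e$ and $e'$ are therefore equal, and we remove them by subtracting a multiple of $\Omega$. In case (c) there are no triangles. In both cases, nullity now says that for all indices
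\[
\varphi_0(ip,jq,kr)X_{ip}X_{jq}X_{kr}+\sum_{\rm cyc}(u_{ij}+u'_{pq})(k,r)\,X_{jp}X_{iq}X_{kr}=0,
\]
where the three pairs are permuted cyclically. Let $i\ne j$ and $p\ne q$. The first monomial, and those of the other two cyclic terms, are each divisible by $X_{ip}$ or by $X_{jq}$. Hence
\begin{equation}\label{vanish}
(u_{ij}+u'_{pq})(k,r)=0\qquad\text{whenever }(k,r)\ne(i,p),(j,q).
\end{equation}

In case (b), the function $(u_{ij}+u'_{pq})(k,r)$ thus vanishes on a whole row and a whole column. It is a function of $k$ plus a function of $r$, so it vanishes identically. Exchanging $p$ and $q$ shows that $u_{ij}$ and $u'_{pq}$ are both multiples of $z$. Then $\varphi_0$ is null, and $\varphi\in z\wedge\Lambda^2\fg$.

In case (c), put $u=u_{12}$. The hypothesis on the $WWV$ component says that $u'_{12}$ has no component in $\End V$. So $u'_{12}(k,r)=y_r$ for some numbers $y_1,y_2$. Then (\ref{vanish}) gives
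\[
u(1,1)=y_1,\quad u(2,2)=y_2,\quad u(1,2)=-y_2,\quad u(2,1)=-y_1 .
\]
Since $u(1,1)+u(2,2)=u(1,2)+u(2,1)$, we get $y_1+y_2=0$. For $\Omega$, the element $u'_{12}$ is a nonzero multiple of $F_{11}-F_{22}$. After subtracting a multiple of $\Omega$ we may therefore assume $y_1=y_2=0$. Then $u$ is a multiple of $z$, and we conclude as in case (b).\qed

\end{document}
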